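\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title[Guaranteed, p-robust and parameter-robust estimates]{Guaranteed a posteriori error estimates on the de Rham complex that are p-robust and parameter-robust}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an equilibrated a posteriori error estimator for conforming discretizations of $\eps^2\curl\curl u+u=f$ and of its $H({\rm grad})$ and $H(\dv)$ counterparts in two and three dimensions. It bounds the energy error from above with constant one, on every Lipschitz polyhedron and for elements of every order, including the lowest. It is locally efficient, with a constant independent of the mesh size $h$, the polynomial degree $p$, the parameter $\eps$ and the domain. The local problems use standard elements of degree $p+2$ when $\eps\gtrsim h/p$. Below this scale the degree is raised by a fixed factor, which may be arbitrarily close to one, and below $h/p^2$ an explicit cutoff is added. A counterexample shows that polynomial fluxes cannot improve on either scale.
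\end{abstract}

\maketitle

\section{Introduction}
Flux equilibration turns a finite element solution into an upper bound for its error that contains no unknown constant. For Poisson's equation the same quantity is a local lower bound, up to a factor independent of the polynomial degree \cite{BPS09,EV20}. This property is called $p$-robustness. Both features have been carried over to the semi-definite curl-curl equation \cite{BS08,GGPS21,CV23}. When the equation has a zero-order term, one also wants the lower bound to be uniform in the ratio of the coefficients.

We study the positive-definite problem
\begin{equation}\label{eq:intro}
\eps^2\curl\curl u+u=f\ \text{ in }\Omega,\qquad u\times\nu=0\ \text{ on }\partial\Omega,
\end{equation}
where $\nu$ is the outer normal, together with $-\eps^2\Delta u+u=f$ and $-\eps^2\nabla\dv u+u=f$. Any pair of positive constant coefficients reduces to this form by scaling.

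For $\eps=1$, Li \cite[Theorems 3.2 and 3.9]{Li25} obtained $p$-robust estimators in $H(\curl)$ and $H(\dv)$ by splitting the residual into $H^{-1}$ residuals. His upper bound contains the constant of a regular decomposition on $\Omega$, which is stated to be one for convex $\Omega$, and the lowest order elements are excluded. The sequel \cite{DL26} treats $H^{-2}$ residuals. For the time-harmonic version of \eqref{eq:intro}, Chaumont-Frelet \cite{C24} gave a $p$-robust and asymptotically constant-free estimator. Its lower bound carries a factor that reads $1+h/\eps$ in our notation, and it also excludes the lowest order edge element. For the scalar equation, Smears and Vohral\'ik \cite{SV20} found a guaranteed and $\eps$-robust estimator of arbitrary order, whose efficiency constant depends on $p$. We know of no guaranteed estimator that has been proved robust in $p$ and $\eps$ together, even in the scalar case.

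Our main result, Theorem \ref{thm:main}, provides one for all three equations. For piecewise polynomial $f$, the indicators $\eta_T$ satisfy
\[
\en{u-u_h}\le\Big(\sum_T\eta_T^2\Big)^{1/2},\qquad \eta_T\le C\,\en{u-u_h}_{\Omega_T}.
\]
Here $\en{\cdot}$ is the energy norm and $\Omega_T$ consists of the elements touching $T$. The constant $C$ depends only on the shape regularity of the mesh and on a number $\theta>0$ chosen by the user. Nothing is assumed about the convexity or topology of $\Omega$. The local problems have degree at most $(1+\theta)p+O(1)$ for every $\eps$. Theorem \ref{thm:sharp} shows that the corresponding statement for polynomial fluxes of degree $p+O(1)$ is false.

The upper bound is the duality inequality of Prager and Synge \cite{PS47}; see \cite{CCF16} for its use in $H(\curl)$. The lower bound has three ingredients. The first is a commuting de la Vall\'ee Poussin operator on a simplex. We bound it through the wave equation, following the method of \cite{CGT82}. The second is a triangular change of variables that decouples a patch into single simplices. It uses a shelling, as do the patch arguments of \cite{EV20,CV22,CLV25}. The third is a descent through patches of decreasing simplex dimension, weighted by Whitney forms. It is modelled on the double complex of \cite{FW15}, and its first step for \eqref{eq:intro} is close to the edge patch problems of \cite{C23}. The cutoff for very small $\eps$ is related to the layer submeshes of \cite{AV14}.

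Section \ref{sect:prelim} fixes notation and recalls the results we use. Section \ref{sect:min} proves that certain discrete minimizations are stable uniformly in $p$ and $\eps$. Section \ref{sect:natural} contains the estimator, the main theorem and the counterexample. Section \ref{sect:conclusion} lists what remains open.

\section{Preliminaries}\label{sect:prelim}
Let $\Omega\subset\mathbb{R}^n$, $n\in\{2,3\}$, be a bounded Lipschitz polygon or polyhedron with a conforming simplicial mesh $\mathcal{T}_h$. We fix $\theta\in(0,1]$, and to each integer $r\ge1$ we associate
\[
q=\lceil(1+\theta)r\rceil+1 .
\]
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\theta$ and the shape regularity of $\mathcal{T}_h$, and $A\eqsim B$ if $A\lesssim B\lesssim A$. The symbol $\|\cdot\|$ is the $L^2$ norm on the domain under discussion.

We use differential forms as in \cite{AFW06}. Thus $H\Lambda^\ell$ consists of the $L^2$ forms of degree $\ell$ whose exterior derivative is in $L^2$, and $H_0\Lambda^\ell$ is the subspace with zero trace. The Hodge star is $\star$, and $d_h$ is the elementwise derivative. The polynomial spaces
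\[
\cP_{r-1}\Lambda^\ell\subset\cP_r^-\Lambda^\ell\subset\cP_r\Lambda^\ell
\]
are invariant under affine pullbacks. Closed forms in $\cP_r^-\Lambda^\ell$ have degree at most $r-1$, and $\cP_r^-\Lambda^0=\cP_r$. For $n=3$, the spaces $\cP_r^-\Lambda^1$ and $\cP^-_r\Lambda^2$ are the N\'ed\'elec and Raviart--Thomas spaces $\mathcal{N}_{r-1}$ and $\mathcal{RT}_{r-1}$.

Let $\Delta_j$ be the set of $j$-simplices of the mesh, each with a fixed orientation. The patch $\Omega_S$ of $S\in\Delta_j$ is the union of the elements containing $S$, and $h_S={\rm diam}\,\Omega_S$. Let $\Gamma_S$ be the union of the facets of these elements that do not contain $S$. By shape regularity, $\Omega_S$ has a bounded number of elements, all of diameter $h_T\eqsim h_S$. The Whitney form $\phi_S$ is a piecewise affine $j$-form supported in $\Omega_S$, with zero trace on $\Gamma_S$ and $|\phi_S|\lesssim h_S^{-j}$. It belongs to $H_0\Lambda^j(\Omega)$ if $S\not\subset\partial\Omega$. With the incidence numbers $[S':S]\in\{0,\pm1\}$ for $S'\in\Delta_{j+1}$, we have
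\begin{equation}\label{eq:whitney}
\begin{gathered}
d\phi_S=\sum_{S'}[S':S]\phi_{S'},\qquad \sum_{S'}[S'':S'][S':S]=0\quad(S''\in\Delta_{j+2}),\\
\sum_{a\in\Delta_0}\phi_a=1,\qquad \sum_{a\in\Delta_0}[E:a]=0\quad(E\in\Delta_1).
\end{gathered}
\end{equation}

Given an $\ell$-form $m$ and an $(\ell+1)$-form $g$, all our local problems concern the functional
\[
\cE_\eps(\sigma)=\big(\eps^{-2}\|\sigma-m\|^2+\|d\sigma-g\|^2\big)^{1/2}.
\]

\subsection{The Reference Simplex}
Let $K=\{x\in\mathbb{R}^n: x_i\ge0,\ \sum_ix_i\le1\}$. Its barycentric coordinates are $\lambda_0=1-\sum_ix_i$ and $\lambda_i=x_i$, and its facets are $F_i=\{\lambda_i=0\}$. For $v\in\cP_r$ and $t>0$,
\begin{equation}\label{eq:inverse}
\|v\|_{\partial K}\lesssim r\|v\|,\qquad\|\nabla v\|\lesssim r^2\|v\|,\qquad\|v\|^2_{\{\min_i\lambda_i\le t\}}\lesssim tr^2\|v\|^2 .
\end{equation}
The first two are the trace and Markov inequalities \cite{WH03,Dit92}. The third follows by applying the first on the simplices $\{\lambda_i\ge s\}$, $s\le1/2$, and integrating in $s$. All three also hold with a facet in place of $K$.

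For a union $\Gamma$ of facets, $H_\Gamma\Lambda^\ell$ is the closure in $H\Lambda^\ell(K)$ of the smooth forms with zero trace on $\Gamma$. We write $\cP^-_{r,\Gamma}\Lambda^\ell$ for the forms in $\cP_r^-\Lambda^\ell$ with zero trace on $\Gamma$.

\subsection{Potentials and Liftings}
The next two lemmas contain the known results on which we rely.

\begin{lemma}[Regular Potentials]\label{lem:potential}
Let $0\le\ell\le n-1$ and let $y\in H_\Gamma\Lambda^{\ell+1}$ be closed. If $\ell+1=n$ and $\Gamma=\partial K$, assume also $\int_Ky=0$. Then $y=d\varphi$ for some $\varphi\in H_\Gamma\Lambda^\ell$ with $\|\varphi\|_{H^1(K)}\lesssim\|y\|$.
\end{lemma}
\begin{proof}
Costabel and McIntosh \cite{CM10} prove that a closed $L^2$ form of positive degree on a bounded convex domain has a potential bounded in $H^1$. The potential can be taken in $H_0^1$ if the extension by zero is closed and, in top degree, has zero integral. This covers $\Gamma=\partial K$. Otherwise relabel the vertices so that $F_0\not\subset\Gamma$. Odd reflection across the coordinate hyperplanes that make up $\Gamma$ extends $y$ to a closed form on a convex polytope. Take an $H^1$ potential there and keep the part that is odd under all these reflections. It is an $H^1$ limit of smooth odd forms, and these have zero trace on $\Gamma$.
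\end{proof}

\begin{lemma}[Constrained Minimization]\label{lem:lifting}
Let $1\le\ell\le n-1$, $m\in\cP_r^-\Lambda^\ell$, and let $z\in H_\Gamma\Lambda^\ell$ satisfy $dz\in\cP_r^-\Lambda^{\ell+1}$. Then there is $\sigma\in\cP^-_{r,\Gamma}\Lambda^\ell$ with $d\sigma=dz$ and $\|\sigma-m\|\lesssim\|z-m\|$.
\end{lemma}
For $n=3$ this is \cite[Theorem 2]{CEV20} if $\ell=1$ and \cite[Lemma A.3]{EV20} if $\ell=2$, applied to $z-m$. For triangles see \cite{BPS09} together with \cite{CM10}.

\section{Stable minimization for all degrees and parameters}\label{sect:min}

\subsection{A Commuting Quasi-Projection}
For $I\subset\{1,\dots,n\}$, possibly empty, put $\Gamma_I=\bigcup_{i\in I}F_i$.

\begin{lemma}[Commuting Quasi-Projection]\label{lem:VP}
There is $L_0=L_0(\theta)$ such that for every integer $L\ge L_0$ there are linear operators $\Pi$ on $L^2\Lambda^\ell(K)$, $0\le\ell\le n$, with the following properties.
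\begin{itemize}
\item[{\rm(a)}] $\Pi v$ is a polynomial form of degree at most $(1+\theta/4)L$ with zero trace on $\Gamma_I$.
\item[{\rm(b)}] $\Pi v=v$ for $v\in\cP_{L-n}\Lambda^\ell$ with zero trace on $\Gamma_I$.
\item[{\rm(c)}] $d\Pi z=\Pi dz$ for $z\in H_{\Gamma_I}\Lambda^\ell$.
\item[{\rm(d)}] $\|\Pi v\|\lesssim\|v\|$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Step 1: commuting projections.} Write $v=\sum_{|J|=\ell}v_J\,dx_J$. Given $J$, let $\beta,\gamma\in\{0,1\}^n$ be the indicator vectors of $I\setminus J$ and $J\setminus I$. A smooth form has zero trace on $\Gamma_I$ exactly when each $v_J$ vanishes on $F_i$ for all $i\in I\setminus J$. For an integer $N$ put $M=N-\ell-|\beta|$, with $\cP_M=\{0\}$ if $M<0$. For scalar $v$, define $P^J_Nv\in x^\beta\cP_M$ by
\[
\int_K(v-P_N^Jv)\,y\,dx=0\qquad\forall y\in x^\gamma\lambda_0^\ell\,\cP_M .
\]
Let $\alpha=(\ell,\beta+\gamma)\in\mathbb{N}_0^{n+1}$ and $d\mu=\lambda^\alpha dx$. Then $P_N^J$ is well defined, and $P_N^J(x^\beta u)$ is $x^\beta$ times the $L^2(\mu)$ projection of $u$ onto $\cP_M$. Applying $P_N^J$ to each component gives a projection $P_N$ onto the forms in $\cP_{N-\ell}\Lambda^\ell$ with zero trace on $\Gamma_I$.

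Let $j\notin J$, and let $v$ be a smooth function that vanishes on $F_j$ if $j\in I$. We claim that
\begin{equation}\label{eq:commute}
\partial_jP_N^Jv=P_N^{J\cup\{j\}}\partial_jv .
\end{equation}
Passing from $J$ to $J\cup\{j\}$ raises $\ell$ by one. It replaces $(\beta,\gamma,M)$ by $(\beta-e_j,\gamma,M)$ if $j\in I$, and by $(\beta,\gamma+e_j,M-1)$ if $j\notin I$. In both cases $\partial_j$ maps the old trial space into the new one, and the new test space into the old one. Now test $\partial_j(v-P^J_Nv)$ with a new test function and integrate by parts. The test function vanishes on $F_0$. On $F_j$, either it vanishes ($j\notin I$) or $v-P_N^Jv$ does ($j\in I$). So there is no boundary term, and \eqref{eq:commute} follows. By density, $dP_N=P_Nd$ on $H_{\Gamma_I}\Lambda^\ell$.

\emph{Step 2: averaging.} Fix a smooth function $\varrho$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[1+\theta/4,\infty)$, and set
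\[
\Pi=\sum_{N\ge L}\Big(\varrho\big(\tfrac NL\big)-\varrho\big(\tfrac{N+1}L\big)\Big)P_N .
\]
The coefficients sum to one and vanish for $N\ge(1+\theta/4)L$. This gives (a), (b) and (c). Let $Q_M$ be the $L^2(\mu)$ projection onto $\cP_M\ominus\cP_{M-1}$. Summation by parts shows that $\Pi$ acts on the component $J$ by
\[
\Pi^J(x^\beta u)=x^\beta\Psi u,\qquad\Psi=\sum_{M\ge0}\varrho\Big(\frac{M+\ell+|\beta|}{L}\Big)Q_M .
\]

\emph{Step 3: a weighted bound for $\Psi$.} Let $\kappa=(-\ell,\beta-\gamma)\in\mathbb{Z}^{n+1}$ and $|\kappa|=\sum_i|\kappa_i|$. Put $s_i=(\lambda_i+L^{-2})^{1/2}$ and $w=\prod_{i=0}^ns_i^{\kappa_i}$. We show that
\begin{equation}\label{eq:weighted}
\|w\Psi u\|_{L^2(\mu)}\lesssim\|wu\|_{L^2(\mu)} .
\end{equation}
By density we may assume that $u$ is a polynomial.

Let $\partial_{ij}$ be the derivative along the edge of $K$ joining vertices $i$ and $j$. Define
\[
G(u,v)=\sum_{i<j}\lambda_i\lambda_j\,\partial_{ij}u\,\partial_{ij}v,\qquad
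\cL u=-\lambda^{-\alpha}\sum_{i<j}\partial_{ij}(\lambda^\alpha\lambda_i\lambda_j\partial_{ij}u),
\]
and $G(u)=G(u,u)$. Then $\int(\cL u)v\,d\mu=\int G(u,v)\,d\mu$ for polynomial $u$ and Lipschitz $v$. The Jacobi operator $\cL$ acts on the range of $Q_M$ as multiplication by $M(M+2b)$, where $2b=|\alpha|+n$; see \cite{DX14}. Since $G(\lambda_i)=\lambda_i(1-\lambda_i)$, we have $G(s_i)\le1/4$. For $t\ge0$ let
\[
w_t=\prod_{\kappa_i<0}(s_i+t)^{\kappa_i}\prod_{\kappa_i>0}\max(s_i-t,L^{-1})^{\kappa_i}.
\]
Each factor, and hence the product, satisfies $\partial_tw_t+G(w_t)^{1/2}\le0$ almost everywhere. Moreover $w_0=w$, and $w\le(1+Lt)^{|\kappa|}w_t$ because $s_i\ge L^{-1}$.

Let $U$ solve $U''+\cL U=0$ with $U(0)=0$ and $U'(0)=u$. This is an ordinary differential equation in a space of polynomials, and $U'=\cos(t\sqrt{\cL})u$. Testing it with $w_t^2U'$ and using the Cauchy--Schwarz inequality for $G$ gives
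\begin{align*}
\frac{d}{dt}\int w_t^2\big(U'^2+G(U)\big)d\mu
&=\int\Big(2w_t\partial_tw_t\big(U'^2+G(U)\big)-4w_tU'G(U,w_t)\Big)d\mu\\
&\le\int2w_t\big(\partial_tw_t+G(w_t)^{1/2}\big)\big(U'^2+G(U)\big)d\mu\le0 .
\end{align*}
Therefore
\begin{equation}\label{eq:wave}
\|w\cos(t\sqrt{\cL})u\|_{L^2(\mu)}\le(1+Lt)^{|\kappa|}\|wu\|_{L^2(\mu)} .
\end{equation}
We have $\Psi=H(\sqrt{\cL}/L)$ with
\[
H(\xi)=\varrho\big((\xi^2+b^2/L^2)^{1/2}+(\ell+|\beta|-b)/L\big).
\]
For $L\ge L_0$ the even function $H$ equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-2,2]$. Each of its derivatives is bounded uniformly in $L$. Hence $H(\xi)=\int_0^\infty\widehat H(t)\cos(t\xi)\,dt$ with $|\widehat H(t)|\lesssim(1+t)^{-|\kappa|-2}$. Integrating \eqref{eq:wave} at time $t/L$ against $|\widehat H(t)|$ proves \eqref{eq:weighted}.

\emph{Step 4: removing the weight.} Let $K_0=\{\min_i\lambda_i\ge cL^{-2}\}$. By \eqref{eq:inverse} we can fix $c>0$ so that $\|v\|\le2\|v\|_{K_0}$ for all $v\in\cP_{4L}$. Both $\Pi^J$ and its adjoint in $L^2(K)$ take values in $\cP_{4L}$. Using this once for each of them, we get for the operator norms
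\[
\|\Pi^J\|\le4\,\|1_{K_0}\Pi^J1_{K_0}\| .
\]
On $K_0$ we have $w^2\lambda^\alpha\eqsim\lambda^{\kappa+\alpha}=x^{2\beta}$. So for $v=x^\beta u$ supported in $K_0$, \eqref{eq:weighted} yields
\[
\|\Pi^Jv\|_{K_0}\lesssim\|w\Psi u\|_{L^2(\mu)}\lesssim\|wu\|_{L^2(\mu)}\eqsim\|v\| .
\]
This proves (d).
\end{proof}

\subsection{Minimization on a Simplex}
In this subsection $\Gamma$ is a union of facets of $K$ and $0\le\ell\le n-1$.

\begin{lemma}[Trace Estimate]\label{lem:trace}
Let $m\in\cP_r\Lambda^\ell$, $g\in\cP_r\Lambda^{\ell+1}$, $z\in H_\Gamma\Lambda^\ell$ and $0<t\le r^{-2}$. Then
\[
\|dm-g\|+t^{-1/2}\|\tr m\|_\Gamma\lesssim\cE_t(z).
\]
\end{lemma}
\begin{proof}
By density we may take $z$ smooth. Let $b=dm-g$ and $\omega=\min(1,r^2\min_i\lambda_i/c)$. For small fixed $c$, \eqref{eq:inverse} gives $\int\omega|b|^2\ge\frac12\|b\|^2$. Write $b=d(m-z)+(dz-g)$ and integrate the first term by parts against $\omega\star b$, which vanishes on $\partial K$. Since $\|d(\omega\star b)\|\lesssim r^2\|b\|$, we obtain
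\[
\|b\|\lesssim r^2\|m-z\|+\|dz-g\|\lesssim\cE_t(z).
\]
In particular $\|d(m-z)\|\lesssim\cE_t(z)$.

For the trace, consider a facet in $\Gamma$, say $F=F_n$. Let $\pi_i:K\to F_i$ be the map that sets $x_i$ to zero. Put $m_F=\tr_Fm$ and
\[
\psi=\min\Big(1,\min_{i\ne n}\frac{\lambda_i}{ct}\Big)\max\Big(0,1-\frac{x_n}t\Big)\,\pi_n^*(\star_Fm_F).
\]
This Lipschitz form vanishes on the other facets. By \eqref{eq:inverse} on $F$ and $t\le r^{-2}$, for small fixed $c$ we have
\[
\int_Fm_F\wedge\psi\ge\tfrac12\|m_F\|_F^2,\qquad\|\psi\|+t\|d\psi\|\lesssim t^{1/2}\|m_F\|_F .
\]
Stokes' theorem for $(m-z)\wedge\psi$ now gives
\[
\|m_F\|_F\lesssim t^{-1/2}\|m-z\|+t^{1/2}\|d(m-z)\|\lesssim t^{1/2}\cE_t(z).\qedhere
\]
\end{proof}

Next we remove traces at a small cost in $L^2$. Let $s=\lfloor\theta r/(8n)\rfloor$, so that $s+1\eqsim r$. Let $\zeta\in\cP_s(0,1)$ satisfy $\zeta(0)=1$ and $\|\zeta\|_{L^2(0,1)}=1/(s+1)$; it is a multiple of the Legendre reproducing kernel at $0$. With $\pi_i$ as above, set
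\[
O=\prod_{i\in I}\big({\rm id}-\zeta(x_i)\pi_i^*\big).
\]
The factors commute, and the $i$-th factor produces forms with zero trace on $F_i$. Furthermore $\|\zeta(x_i)\pi_i^*v\|\le\|\tr v\|_{F_i}/(s+1)$. By \eqref{eq:inverse}, each factor is therefore uniformly bounded on $\cP_{2r}\Lambda^\ell$. Telescoping the product shows that for $v\in\cP_r\Lambda^\ell$,
\begin{equation}\label{eq:oswald}
Ov\in\cP_{r+ns}\Lambda^\ell,\qquad\tr Ov=0\text{ on }\Gamma_I,\qquad\|v-Ov\|\lesssim r^{-1}\|\tr v\|_{\Gamma_I}.
\end{equation}
On $n$-forms, $O$ is the identity.

\begin{theorem}\label{thm:simplex}
Let $m\in\cP_r^-\Lambda^\ell$, $g\in\cP_r^-\Lambda^{\ell+1}$ and $z\in H_\Gamma\Lambda^\ell$.
\begin{itemize}
\item[{\rm(i)}] If $\eps\ge r^{-1}$, there is $\sigma\in\cP^-_{r,\Gamma}\Lambda^\ell$ with $\cE_\eps(\sigma)\lesssim\cE_\eps(z)$.
\item[{\rm(ii)}] If $r^{-2}\le\eps\le1$, there is $\sigma\in\cP^-_{q,\Gamma}\Lambda^\ell$ with $\cE_\eps(\sigma)\lesssim\cE_\eps(z)$.
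\item[{\rm(iii)}] If $\eps\le r^{-2}$, there is $\sigma\in\cP^-_{q,\Gamma}\Lambda^\ell$ with
\[
r\eps^{-1/2}\|\sigma-m\|+\|dm-g\|\lesssim\cE_\eps(z).
\]
\end{itemize}
\end{theorem}
\begin{proof}
For a vertex $a$ of $K$, let $\Gamma^a$ be the union of the facets in $\Gamma$ that contain $a$. Moving $a$ to the origin by an affine symmetry of $K$, we obtain operators $O^a$ and $\Pi^a$ for $\Gamma^a$. If each $\sigma^a$ has zero trace on $\Gamma^a$, then $\sum_a\lambda_a\sigma^a$ has zero trace on $\Gamma$.

\emph{Proof of} (iii). Take $\sigma=\sum_a\lambda_aO^am$. Its degree is at most $r+ns+1\le q-1$. The estimate follows from \eqref{eq:oswald} and Lemma \ref{lem:trace} with $t=\eps$.

\emph{Proof of} (ii) \emph{for large $r$.} Let $L=r+ns+n$. Choose $r_0=r_0(\theta)\ge\max(L_0,2)$ so that $(1+\theta/4)L+1\le(1+\theta)r$ for $r\ge r_0$. For such $r$ put
\[
\sigma=\sum_a\lambda_a\Pi^az\in\cP^-_{q,\Gamma}\Lambda^\ell .
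\]
Apply Lemma \ref{lem:trace} with $t=r^{-2}$ to $(m,g,z)$ and, if $\ell+1<n$, to $(g,0,dz)$. With \eqref{eq:oswald} this gives
\[
\|m-O^am\|\lesssim\|z-m\|+r^{-2}\|dz-g\|,\qquad\|g-O^ag\|\lesssim\|dz-g\| .
\]
The operator $\Pi^a$ reproduces $O^am$ and $O^ag$ and commutes with $d$. Hence
\begin{align*}
\Pi^az-m&=\Pi^a(z-O^am)+(O^am-m),\\
d\Pi^az-g&=\Pi^a(dz-O^ag)+(O^ag-g).
\end{align*}
By Lemma \ref{lem:VP}(d), these two forms obey the same bounds as $m-O^am$ and $g-O^ag$, respectively. Since $\sum_a\lambda_a=1$,
\begin{align*}
\sigma-m&=\sum_a\lambda_a(\Pi^az-m),\\
d\sigma-g&=\sum_a\lambda_a(d\Pi^az-g)+\sum_ad\lambda_a\wedge(\Pi^az-m).
\end{align*}
For $r^{-2}\le\eps\le1$ we conclude that $\cE_\eps(\sigma)\lesssim\cE_\eps(z)$.

\emph{Proof of} (i). We first find a closed $y\in\cP^-_{r,\Gamma}\Lambda^{\ell+1}$ with $\|y-g\|\lesssim\|dz-g\|$. If $\ell+1<n$, apply Lemma \ref{lem:lifting} to $g$ and $dz$. If $\ell+1=n$, take $y=g$, and subtract its mean value when $\Gamma=\partial K$. In that case $\int dz=0$, so the mean value is controlled by $\|dz-g\|$. Lemma \ref{lem:potential} gives $\varphi\in H_\Gamma\Lambda^\ell$ with
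\[
d\varphi=dz-y,\qquad\|\varphi\|_{H^1(K)}\lesssim\|dz-g\| .
\]
We claim that there is $\sigma'\in\cP^-_{r,\Gamma}\Lambda^\ell$ with
\begin{equation}\label{eq:sigmaprime}
r\|\varphi-\sigma'\|+\|d\sigma'\|\lesssim\|dz-g\| .
\end{equation}
Let $r'=\lfloor(r-1)/2\rfloor$. If $r'<r_0$, take $\sigma'=0$. Otherwise let $m'$ be the $L^2$ projection of $\varphi$ onto $\cP_{r'-1}\Lambda^\ell$. The standard approximation estimate gives $\|\varphi-m'\|\lesssim r^{-1}\|\varphi\|_{H^1(K)}$. Apply (ii), already proved for the degree $r'$, to $(m',0,\varphi)$ with $\eps=1/r'$. The resulting form lies in $\cP^-_{2r'+1,\Gamma}\Lambda^\ell$ and satisfies \eqref{eq:sigmaprime}.

Now let $z'=z-\varphi+\sigma'\in H_\Gamma\Lambda^\ell$. Then $dz'=y+d\sigma'\in\cP_r^-\Lambda^{\ell+1}$ and
\[
\|z'-m\|\lesssim\|z-m\|+r^{-1}\|dz-g\|,\qquad\|dz'-g\|\lesssim\|dz-g\| .
\]
So $\cE_\eps(z')\lesssim\cE_\eps(z)$ for $\eps\ge r^{-1}$. If $\ell\ge1$, Lemma \ref{lem:lifting} replaces $z'$ by the required $\sigma$. If $\ell=0$, then $dz'$ has degree at most $r-1$, so $z'\in\cP_r$ and we take $\sigma=z'$.

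Finally, (ii) for $r<r_0$ follows from (i) with $\eps=1$, because $\cE_\eps\eqsim\cE_1$ for $r_0^{-2}\le\eps\le1$.
\end{proof}

\subsection{Minimization on a Patch}
Let $S\in\Delta_j$ with $j\le n-1$. Consider the piecewise smooth $\ell$-forms on $\Omega_S$ whose traces agree on shared facets and vanish on $\Gamma_S$. Let $X^\ell(S)$ be their closure in the norm of $H\Lambda^\ell$, and let $W_r^\ell(S)$ consist of those that are piecewise in $\cP_r^-\Lambda^\ell$. Extension by zero embeds $X^\ell(S)$ in $H\Lambda^\ell(\Omega)$, and embeds $X^\ell(S')$ in $X^\ell(S)$ when $S\subset S'$.

\begin{lemma}[Decoupling]\label{lem:shell}
The elements $T_1,\dots,T_N$ of $\Omega_S$ can be ordered, and unions $\Gamma_i$ of facets of $T_i$ can be chosen, so that for each $\ell$ there is a linear bijection $B:\bigoplus_iL^2\Lambda^\ell(T_i)\to L^2\Lambda^\ell(\Omega_S)$ with the following properties.
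\begin{itemize}
\item[{\rm(a)}] $\|Bv\|\eqsim\|v\|$. Both $B$ and $B^{-1}$ commute with $d_h$ and preserve piecewise $\cP_r^-$ forms for every $r$.
\item[{\rm(b)}] $B$ maps $\bigoplus_iH_{\Gamma_i}\Lambda^\ell(T_i)$ onto $X^\ell(S)$.
\item[{\rm(c)}] If $S\subset\partial\Omega$, then $\Gamma_i\ne\partial T_i$ for all $i$. Otherwise $\Gamma_i=\partial T_i$ for exactly one $i$, and on that summand $B$ is extension by zero.
\end{itemize}
\end{lemma}
\begin{proof}
The link of $S$ is a triangulated ball if $S\subset\partial\Omega$ and a triangulated sphere otherwise. It has dimension at most two, so it is shellable \cite{DK78,Z95}. Order the elements by a shelling. Let $R_i$ consist of the vertices of $S$ and of the $i$-th restriction face. The defining property of a shelling gives two facts:
\begin{itemize}
\item no element before $T_i$ contains $R_i$;
\item for each $b\in R_i\setminus S$, the facet of $T_i$ opposite $b$ lies in an earlier element.
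\end{itemize}
The set $R_i$ contains all vertices of $T_i$ for exactly one $i$ if the link is a sphere, and for no $i$ if it is a ball. Let $\Gamma_i$ be the union of the facets of $T_i$ opposite the vertices in $R_i$.

We define a continuous piecewise affine map $\Phi_i$ from the union of the elements containing $R_i$ into $T_i$. It fixes the vertices of $T_i$. It sends the other vertices to points in general position in the face of $T_i$ spanned by the vertices outside $R_i$. Then $\Phi_i$ is invertible on each element, and it preserves the barycentric coordinate of each $b\in R_i$. Only finitely many combinatorial types of patch occur. We fix the shelling and the barycentric coordinates of the points once for each type. The Jacobian matrices of $\Phi_i$ and their inverses are then uniformly bounded.

Let $B_iv=\Phi_i^*v$ on the elements containing $R_i$, and $B_iv=0$ elsewhere. Put $B(v_i)_i=\sum_iB_iv_i$. We have $B_iv=v$ on $T_i$ and $B_iv=0$ on earlier elements. So $B$ is a unit triangular block matrix of bounded size, whose nonzero entries are bounded affine pullbacks. This proves (a), and (c) is clear from the construction.

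Let $v$ be smooth on $T_i$ with zero trace on $\Gamma_i$. Across a facet containing $R_i$, the traces of $B_iv$ agree because $\Phi_i$ is continuous. On any other facet they vanish. Indeed, in an element containing $R_i$, such a facet is opposite some $b\in R_i$, and $\Phi_i$ maps it into $\Gamma_i$. Thus $B_iv\in X^\ell(S)$.

Conversely, let $v=\sum_iB_iv_i$ be piecewise smooth with matching traces that vanish on $\Gamma_S$. Suppose that $v_{i'}$ has zero trace on $\Gamma_{i'}$ for all $i'<i$. Then $v-\sum_{i'<i}B_{i'}v_{i'}$ has the same trace properties as $v$. It vanishes on the elements before $T_i$ and equals $v_i$ on $T_i$. Each facet in $\Gamma_i$ lies in $\Gamma_S$ or in an earlier element, so $v_i$ has zero trace on $\Gamma_i$. Induction and passage to the closure prove (b).
\end{proof}

\begin{corollary}\label{cor:poincare}
Let $0\le\ell\le n-1$. Each $y\in X^{\ell+1}(S)$ can be written as $y=d\psi+y'$, where $\psi\in X^\ell(S)$, $\|\psi\|\lesssim h_S\|y\|$, and
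\[
\|y'\|\lesssim\begin{cases}h_S\|dy\|&\text{if }\ell+1<n,\\ h_S^{-n/2}\big|\int_{\Omega_S}y\big|&\text{if }\ell+1=n\text{ and }S\not\subset\partial\Omega,\\0&\text{if }\ell+1=n\text{ and }S\subset\partial\Omega.\end{cases}
\]
\end{corollary}
\begin{proof}
We work with the components $y_i$ of $B^{-1}y$ and use Lemma \ref{lem:potential} after scaling. If $\ell+1<n$, let $y_i'$ be the part of $y_i$ that is $L^2$-orthogonal to the closed forms in $H_{\Gamma_i}\Lambda^{\ell+1}(T_i)$. It is the smallest potential of $dy_i$ in that space, so $\|y'_i\|\lesssim h_S\|dy_i\|$. If $\ell+1=n$, let $y_i'$ be the mean value of $y_i$ when $\Gamma_i=\partial T_i$, and zero otherwise. In both cases $y_i-y_i'=d\psi_i$ with $\|\psi_i\|\lesssim h_S\|y_i\|$. Now apply $B$. If $\ell+1=n$ and $S\not\subset\partial\Omega$, then $y'$ is a constant form on one element and zero elsewhere, and $\int y'=\int y$ by Stokes' theorem.
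\end{proof}

\begin{problem}[local minimization]\label{prob:local}
Let $\eps>0$, and let the $\ell$-form $m$ and the $(\ell+1)$-form $g$ be piecewise in $\cP_r^-$ on $\Omega_S$. Define $\sigma$ as follows.
\begin{itemize}
\item[(a)] If $\eps\ge h_S/r$, then $\sigma$ minimizes $\cE_\eps$ over $W^\ell_r(S)$.
\item[(b)] If $h_S/r^2\le\eps<h_S/r$, then $\sigma$ minimizes $\cE_\eps$ over $W^\ell_q(S)$.
\item[(c)] If $\eps<h_S/r^2$, then $\sigma=m+\chi(w-m)$. Here $w$ is the $L^2$ projection of $m$ onto $W_q^\ell(S)$, and
\[
\chi|_T=\max\Big(0,\,1-\frac{h_T}{\eps}\min_i\lambda_i\Big)
\]
in the barycentric coordinates of $T$.
\end{itemize}
\end{problem}
Each case is a symmetric positive-definite linear system with $O(r^n)$ unknowns. The function $\chi$ is piecewise affine on at most $n+2$ polytopes per element, so all integrals involving $\sigma$ can be computed exactly.

\begin{theorem}\label{thm:patch}
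The solution of Problem \ref{prob:local} belongs to $X^\ell(S)$, and $\cE_\eps(\sigma)\lesssim\cE_\eps(z)$ for every $z\in X^\ell(S)$.
\end{theorem}
\begin{proof}
Write $h=h_S$. Apply $B^{-1}$ to $m$, $g$ and $z$, and pull each component back to $K$. This replaces $\eps$ by $\eps/h$. Then use Theorem \ref{thm:simplex} and return with $B$. This proves cases (a) and (b). In case (c) it gives the following bound for some element of $W_q^\ell(S)$, and hence for the best approximation $w$:
\begin{equation}\label{eq:thin}
r(\eps h)^{-1/2}\|w-m\|+\|d_hm-g\|\lesssim\cE_\eps(z).
\end{equation}
The form $\sigma-w=(\chi-1)(w-m)$ is Lipschitz on each element and vanishes on its boundary. Thus $\sigma\in X^\ell(S)$. Let $\Sigma$ be the support of $\chi$. Since $q\eqsim r$, \eqref{eq:inverse} and \eqref{eq:thin} give
\begin{align*}
\|w-m\|_\Sigma&\lesssim r(\eps/h)^{1/2}\|w-m\|\lesssim\eps\,\cE_\eps(z),\\
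\|d_h(w-m)\|_\Sigma&\lesssim r(\eps/h)^{1/2}\,r^2h^{-1}\|w-m\|\lesssim(\eps r^2/h)\,\cE_\eps(z)\le\cE_\eps(z).
\end{align*}
It remains to use $0\le\chi\le1$ and $|\nabla\chi|\lesssim\eps^{-1}$ in the identities $\sigma-m=\chi(w-m)$ and
\[
d\sigma-g=(d_hm-g)+d\chi\wedge(w-m)+\chi\,d_h(w-m).\qedhere
\]
\end{proof}

\section{Energy norm a posteriori error estimates}\label{sect:natural}

\subsection{The Estimator}
Let $0\le k\le n-1$ and $\eps>0$. Let $u\in H_0\Lambda^k(\Omega)$ solve
\begin{equation}\label{eq:model}
\eps^2(du,dv)+(u,v)=(f,v)\qquad\forall v\in H_0\Lambda^k(\Omega),
\end{equation}
and put $\en{v}_D^2=\eps^2\|dv\|_D^2+\|v\|_D^2$. Assume that $u_h\in H_0\Lambda^k(\Omega)$ and $f$ are piecewise polynomials of degree at most $p$, where $p\ge1$. The only equations we require of $u_h$ are
\begin{equation}\label{eq:galerkin}
\eps^2(du_h,d\phi_S)+(u_h,\phi_S)=(f,\phi_S)\qquad\forall S\in\Delta_k,\ S\not\subset\partial\Omega .
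\end{equation}
They hold for the Galerkin solution with Lagrange, N\'ed\'elec (either kind), Raviart--Thomas or Brezzi--Douglas--Marini elements of any order.

Set $r=p+2$ and
\[
m=\eps^2\star du_h,\qquad g=(-1)^{k+1}\star(f-u_h),\qquad m_S=\phi_S\wedge m .
\]
We start from $\sigma_{S'}=m_{S'}$ for $S'\in\Delta_{k+1}$. For $j=k,k-1,\dots,0$ and each $S\in\Delta_j$, put
\begin{equation}\label{eq:gS}
g_S=(-1)^j\phi_S\wedge g+\sum_{S'\in\Delta_{j+1}}[S':S]\,\sigma_{S'},\qquad
\eps_S=\begin{cases}\max(\eps,h_S),&j\ge1,\\ \eps,&j=0.\end{cases}
\end{equation}
Let $\sigma_S\in X^{n-k-1+j}(S)$ solve Problem \ref{prob:local} with data $m_S$, $g_S$ and parameter $\eps_S$, and extend it by zero. For $j\ge1$ only case (a) occurs. The data are therefore piecewise in $\cP_r^-$ at every level. Problems on the same level are independent of each other. Finally, define
\begin{equation}\label{eq:eta}
\sigma_h=\sum_{a\in\Delta_0}\sigma_a,\qquad\eta_T^2=\eps^{-2}\|\sigma_h-m\|_T^2+\|d\sigma_h-g\|_T^2,\qquad\eta^2=\sum_{T\in\mathcal{T}_h}\eta_T^2 .
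\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:galerkin}, and let $\Omega_T$ be the union of the patches of the vertices of $T$. Then
\[
\en{u-u_h}_\Omega\le\eta,\qquad\eta_T\lesssim\en{u-u_h}_{\Omega_T}\quad\forall T\in\mathcal{T}_h .
\]
In particular $\eta\lesssim\en{u-u_h}_\Omega$. The hidden constants depend only on $\theta$ and the shape regularity of the mesh.
\end{theorem}
\begin{proof}
Let $e=u-u_h$. For $v\in H_0\Lambda^k(\Omega)$,
\begin{equation}\label{eq:residual}
\eps^2(de,dv)+(e,v)=-\int_\Omega\big(dv\wedge m+(-1)^kv\wedge g\big).
\end{equation}
Since $\sigma_h\in H\Lambda^{n-k-1}(\Omega)$, we have $\int_\Omega(dv\wedge\sigma_h+(-1)^kv\wedge d\sigma_h)=0$. Adding this to \eqref{eq:residual} and taking $v=e$ gives
\[
\en{e}_\Omega^2=\int_\Omega\big(de\wedge(\sigma_h-m)+(-1)^ke\wedge(d\sigma_h-g)\big)\le\eta\,\en{e}_\Omega .
\]
This is the upper bound.

For the lower bound let $\sigma=\eps^2\star du$. By \eqref{eq:model}, $\sigma\in H\Lambda^{n-k-1}(\Omega)$ and $d\sigma=(-1)^{k+1}\star(f-u)$. Hence
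\[
\tau:=\sigma-m=\eps^2\star de,\qquad\rho:=d\sigma-g=(-1)^k\star e .
\]
With $e_S=\en{e}_{\Omega_S}$ we have $\|\tau\|_{\Omega_S}\le\eps e_S$ and $\|\rho\|_{\Omega_S}\le e_S$. We prove by downward induction on $j$ that
\begin{equation}\label{eq:induction}
\eps_S^{-1}\|\sigma_S-m_S\|+\|d\sigma_S-g_S\|\lesssim h_S^{-j}e_S\qquad\forall S\in\Delta_j,\ 0\le j\le k .
\end{equation}
By Theorem \ref{thm:patch}, it suffices to find one element of $X^{n-k-1+j}(S)$ that satisfies this bound in place of $\sigma_S$.

Fix $S\in\Delta_j$, and write $h=h_S$ and $\bar\eps=\max(\eps,h)$. Let
\[
z_S=\phi_S\wedge\sigma,\qquad y_S=\sum_{S'\in\Delta_{j+1}}[S':S](z_{S'}-\sigma_{S'}).
\]
Smooth forms are dense in $H\Lambda^{n-k-1}(\Omega)$, so $z_S\in X^{n-k-1+j}(S)$. Also $y_S\in X^{n-k+j}(S)$; for $j=k$ this space is all of $L^2\Lambda^n(\Omega_S)$. The Leibniz rule, \eqref{eq:whitney} and \eqref{eq:gS} give
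\begin{equation}\label{eq:zS}
z_S-m_S=\phi_S\wedge\tau,\qquad dz_S-g_S=(-1)^j\phi_S\wedge\rho+y_S .
\end{equation}
We have $z_{S'}-\sigma_{S'}=\phi_{S'}\wedge\tau-(\sigma_{S'}-m_{S'})$. The last term is zero if $j=k$, and is bounded by the induction hypothesis if $j<k$. For $S'\supset S$ we have $h_{S'}\eqsim h$ and $e_{S'}\le e_S$. Therefore
\begin{equation}\label{eq:yS}
\|y_S\|\lesssim\bar\eps\,h^{-j-1}e_S .
\end{equation}

Suppose first that $j=0$ and $\eps<h$. Then $\|y_S\|\lesssim e_S$, and \eqref{eq:zS} shows that $z_S$ itself satisfies the required bound.

In all other cases $\eps_S=\bar\eps$. Write $y_S=d\psi+y'$ as in Corollary \ref{cor:poincare}. By \eqref{eq:yS}, $\|\psi\|\lesssim\bar\eps h^{-j}e_S$. We claim that
\begin{equation}\label{eq:yprime}
\|y'\|\lesssim h^{-j}e_S .
\end{equation}
If $j=k$ and $S\subset\partial\Omega$, then $y'=0$. If $j=k$ and $S\not\subset\partial\Omega$, then
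\[
g_S=(-1)^k\phi_S\wedge g+d\phi_S\wedge m
\]
has zero integral by \eqref{eq:galerkin} and \eqref{eq:residual}. So does $dz_S$, by Stokes' theorem. Thus \eqref{eq:zS} gives $|\int y_S|=|\int\phi_S\wedge\rho|\lesssim h^{n/2-k}e_S$, and \eqref{eq:yprime} follows. If $j<k$, we use \eqref{eq:zS} for each $S'$. By \eqref{eq:whitney} we have $\sum_{S'}[S':S]y_{S'}=0$, and so
\[
dy_S=\sum_{S'}[S':S]\Big((-1)^{j+1}\phi_{S'}\wedge\rho-(d\sigma_{S'}-g_{S'})\Big).
\]
The induction hypothesis gives $\|dy_S\|\lesssim h^{-j-1}e_S$, and \eqref{eq:yprime} follows again.

Now take $z=z_S-\psi$. Then
\[
z-m_S=\phi_S\wedge\tau-\psi,\qquad dz-g_S=(-1)^j\phi_S\wedge\rho+y',
\]
so $\bar\eps^{-1}\|z-m_S\|+\|dz-g_S\|\lesssim h^{-j}e_S$. This proves \eqref{eq:induction}.

By \eqref{eq:whitney}, $\sum_am_a=m$ and $\sum_ag_a=g$. On an element $T$ we therefore have
\[
\sigma_h-m=\sum_{a\in T}(\sigma_a-m_a),\qquad d\sigma_h-g=\sum_{a\in T}(d\sigma_a-g_a).
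\]
The case $j=0$ of \eqref{eq:induction} gives $\eta_T\lesssim\sum_{a\in T}e_a\lesssim\en{e}_{\Omega_T}$.
\end{proof}

\begin{remark}
For general $f\in L^2$, compute $\eta$ with the elementwise $L^2$ projection $f_h$ of $f$ onto degree $p$. Then \eqref{eq:galerkin} still holds with $f_h$. The data $g$ change by a form of norm $\|f-f_h\|$, and the same proof gives
\[
\en{u-u_h}_\Omega\le\eta+\|f-f_h\|_\Omega,\qquad\eta_T\lesssim\en{u-u_h}_{\Omega_T}+\|f-f_h\|_{\Omega_T}.
\]
\end{remark}

\subsection{The H(curl) and H(div) Equations}
For $n=3$ and $k=1$ the construction has two levels. We have $m=\eps^2\curl u_h$ and $g=f-u_h$. An edge $E$ oriented from $a$ to $b$ has $\phi_E=\phi_a\nabla\phi_b-\phi_b\nabla\phi_a$ and $[E:b]=-[E:a]=1$. On each edge patch we compute the $\mathcal{RT}_{p+1}$ field $\sigma_E$, with zero normal trace on $\Gamma_E$, that minimizes
\[
\max(\eps,h_E)^{-2}\|\sigma-\phi_E\times m\|^2+\|\dv\sigma+\phi_E\cdot g-\curl\phi_E\cdot m\|^2 .
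\]
On each vertex patch we then apply Problem \ref{prob:local} to the functional
\[
\eps^{-2}\|\sigma-\phi_am\|^2+\Big\|\curl\sigma-\phi_ag-\sum_E[E:a]\sigma_E\Big\|^2 .
\]
Theorem \ref{thm:main} takes the following form.

\begin{corollary}\label{cor:Hcurl}
For every N\'ed\'elec discretization of \eqref{eq:intro} on a Lipschitz polyhedron, with piecewise polynomial $f$,
\begin{align*}
\en{u-u_h}_\Omega^2&\le\|\eps^{-1}\sigma_h-\eps\curl u_h\|^2+\|\curl\sigma_h+u_h-f\|^2\\
&\lesssim\en{u-u_h}_\Omega^2 ,
\end{align*}
uniformly in the mesh size, $p$, $\eps$ and $\Omega$.
\end{corollary}

In the setting of \cite[Theorem 3.2]{Li25} we have $\eps=1$. If all patches have diameter at most $p+2$, only case (a) occurs. The local spaces are then $\mathcal{RT}_{p+1}$ and $\mathcal{N}_{p+1}$, so no higher degree is needed than in that theorem.

For $n=3$ and $k=2$ one solves Raviart--Thomas problems on face patches, N\'ed\'elec problems on edge patches and Lagrange problems on vertex patches. The estimator is given by
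\[
\eta^2=\|\eps^{-1}\sigma_h-\eps\dv u_h\|^2+\|\nabla\sigma_h+f-u_h\|^2 .
\]
For $k=0$ there is a single level of Raviart--Thomas problems on vertex patches.

\subsection{Sharpness of the Two Scales}
Smears and Vohral\'ik \cite{SV20} showed that an unweighted estimator with a polynomial flux of fixed degree cannot be robust as $\eps\to0$. The next theorem makes the dependence on the degrees explicit.

\begin{theorem}\label{thm:sharp}
Let $\Omega$ be the unit square divided into two triangles, and let $k=0$, $p\ge4$ and $0<\eps\le1/p$. There is a piecewise polynomial $f$ of degree at most $p$ with the following property. The Lagrange solution $u_h$ of degree $p$ differs from $u$, and every $\sigma\in H(\dv,\Omega)$ that is piecewise polynomial of degree at most $N$, $N\ge p$, satisfies
\[
\frac{\|\eps^{-1}\sigma-\eps\nabla u_h\|^2}{\en{u-u_h}_\Omega^2}\gtrsim\frac1{\eps D_N},\qquad D_N=(N+2)^2-(p-3)^2 .
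\]
\end{theorem}
\begin{proof}
Let $F$ be the common edge of the triangles $T_\pm$, and let $\nu$ be its normal pointing out of $T_+$. Let $J$ be the difference of the Legendre polynomials of degrees $p-1$ and $p-3$ on $F$. It vanishes at both ends of $F$. We first show that
\begin{equation}\label{eq:koorn}
|(J,v)_F|\lesssim D_N^{1/2}\|J\|_F\|v\|_{T_\pm}\qquad\forall v\in\cP_N(T_\pm).
\end{equation}
Map $T_\pm$ to $K$ so that $F$ becomes $\{x_2=0\}$. Let $\widehat L_a$ be the orthonormal Legendre polynomials on $(0,1)$, and let $P_b^{(2a+1,0)}$ be the Jacobi polynomials. The functions
\[
\sqrt{2(a+b+1)}\;\widehat L_a\Big(\frac{x_1}{1-x_2}\Big)(1-x_2)^aP_b^{(2a+1,0)}(2x_2-1),\qquad a+b\le N,
\]
form an orthonormal basis of $\cP_N(K)$ \cite{DX14}. Their traces on $F$ are $\pm\sqrt{2(a+b+1)}\,\widehat L_a$. Only indices $a\ge p-3$ contribute to $(J,v)_F$, and for these
\[
\sum_{b=0}^{N-a}2(a+b+1)=(N+1)(N+2)-a(a+1)\le D_N .
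\]
The Cauchy--Schwarz inequality gives \eqref{eq:koorn}.

Let $V_h\subset H_0^1(\Omega)$ be the Lagrange space of degree $p$. Take $u_h=0$ on $T_-$. On $T_+$ take $u_h$ to be the cubic bubble times a polynomial of degree $p-3$, chosen so that $\eps^2\partial_\nu u_h=J$ on $F$. Let $f_1\in V_h$ satisfy $(f_1,v)=(J,v)_F$ for all $v\in V_h$. Put $f=u_h-\eps^2\Delta u_h+f_1$ on each triangle. The residual of $u_h$ is then
\[
v\mapsto(f_1,v)-(J,v)_F .
\]
It is nonzero and vanishes on $V_h$, so $u_h$ is the Galerkin solution and $u\neq u_h$. Since $D_p\lesssim p$, \eqref{eq:koorn} gives $\|f_1\|\lesssim p^{1/2}\|J\|_F\le\eps^{-1/2}\|J\|_F$. For $v\in H_0^1(\Omega)$ we have $\|v\|_F^2\lesssim\|v\|\,\|\nabla v\|\le\eps^{-1}\en{v}_\Omega^2$. Hence
\[
\en{u-u_h}_\Omega^2\lesssim\eps^{-1}\|J\|_F^2 .
\]
On the other hand, the normal component of $\sigma-\eps^2\nabla u_h$ jumps by $\pm J$ across $F$. Applying \eqref{eq:koorn} on both triangles gives $\|J\|_F^2\lesssim D_N\|\sigma-\eps^2\nabla u_h\|^2$. The two estimates prove the theorem.
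\end{proof}

The theorem applies to the estimator \eqref{eq:eta} with any polynomial flux, whether it is computed locally or globally. Here $h\eqsim1$, and the ratio of the estimator to the error is unbounded in each of three situations:
\begin{itemize}
\item $N=p+O(1)$ and $\eps p\to0$;
\item $N=(1+o(1))p$, $\eps=p^{-2}$ and $p\to\infty$;
\item $N=O(p)$ and $\eps p^2\to0$.
\end{itemize}
The first shows that case (a) of Problem \ref{prob:local} cannot be extended below the scale $h/p$. The second shows that $\theta$ cannot be replaced by a quantity tending to zero in case (b). The third shows that case (b) cannot be extended below the scale $h/p^2$.

\section{Concluding remarks}\label{sect:conclusion}
For the positive-definite problems on the de Rham complex in two and three dimensions, local equilibration can deliver a constant-one upper bound and a lower bound that is uniform in the degree, the parameter and the domain. The size of the local problems does not depend on the parameter in order of magnitude.

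Some questions remain. Between the scales $h/p^2$ and $h/p$, Theorem \ref{thm:sharp} shows that a polynomial flux of degree $N$ needs $N^2-p^2+O(N)\gtrsim h/\eps$. We have matched this at both ends of the range, but we have not proved that it suffices in between. Our proof uses $n\le3$ in Lemma \ref{lem:lifting} and in the shellability of links, and it treats the essential boundary condition only. The efficiency constant is not explicit, and we have not measured it numerically.

\end{document}
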